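\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{quest}[prop]{Question}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\Q{\mathbb{Q}}
\newcommand*\R{\mathbb{R}}
\newcommand*\C{\mathbb{C}}
\newcommand*\sign{\mathrm{sign}}
\newcommand*\Wh{\mathrm{Wh}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{\large{\textbf{SOULS OF CODIMENSION ONE AND THE DIMENSIONS\\ IN WHICH INFINITELY MANY SOULS OCCUR}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the total space of the nontrivial real line bundle over the lens space $L(4,1)$. We show that the 6-manifold $S^2\times X$ carries infinitely many complete metrics of nonnegative sectional curvature whose souls have codimension one and are pairwise non-homeomorphic. Both the dimension and the codimension are the smallest possible. More generally, an open manifold with infinitely many non-homeomorphic souls of dimension $n$ and codimension $k\geq1$ exists if and only if $n\geq5$. We also determine which vector bundles of rank at most two over circle bundles over $S^2\times S^2$ have infinitely many such circle bundles as souls.
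\end{abstract}

\section{Introduction}
In \cite{Ot-11b} Ottenburger constructed open 7-manifolds with infinitely many non-homeomorphic souls of codimension two. This followed examples of codimension five by Belegradek \cite{B-03}, of codimension four by Belegradek, Kwasik and Schultz \cite{BKS-11}, and of codimension three in \cite{Ot-11a}; see also \cite{KPT-05}. In codimension one, Milnor's $h$-cobordisms \cite{M-61} give pairs of non-homeomorphic souls, and \cite{BKS-11} describes infinite families of manifolds which would be souls of one open manifold if they were nonnegatively curved. As far as we know, no infinite family of souls of codimension one has been found. Here we construct one, and we determine all dimensions and codimensions in which infinite families exist.

\medskip
We say that a manifold \textit{has infinitely many souls} if it carries a sequence of complete metrics of nonnegative sectional curvature whose souls are pairwise non-homeomorphic. For $m\geq1$ put
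\[X^{2m+2}=(S^{2m+1}\times\R)/(\Z/4),\]
where a generator acts by $(p,t)\mapsto(ip,-t)$.

\begin{thm}\label{six}
The 6-manifold $S^2\times X^4$ has infinitely many souls of codimension one.
\end{thm}

This is the first case of the following result, which also shows that no manifold of dimension less than six has infinitely many souls.

\begin{thm}\label{range}
Let $n\geq0$ and $k\geq1$. There is a manifold with infinitely many souls of dimension $n$ and codimension $k$ if and only if $n\geq5$. For $n\geq5$ one can take
\[S^2\times X^{n-1}\times\R^{k-1}\quad(n\textrm{ odd}),\qquad S^1\times S^2\times X^{n-2}\times\R^{k-1}\quad(n\textrm{ even}),\]
with metrics which satisfy $0\leq\sec\leq1$ and have homogeneous souls of diameter at most $10$.
\end{thm}

For even $n$ and $k\leq3$, orientable souls force an infinite fundamental group \cite[Theorem 1.3]{BKS-11}.

\medskip
Following \cite{Ot-11b}, we write $L^{a,b}$ for the principal circle bundle over $S^2\times S^2$ with first Chern class $ax+by$, and $\cal L$ for the family of these manifolds with $(a,b)\neq(0,0)$. The fundamental group of $L^{a,b}$ is $\Z/r$ with $r=\gcd(a,b)$. The total space of a vector bundle $\xi$ is denoted by $T(\xi)$. Over a space whose fundamental group is cyclic of even order, $\lambda$ denotes the unique nontrivial real line bundle.

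Theorem 1 of \cite{Ot-11b} states that $T(\xi)$ has infinitely many souls if $\xi$ is a complex line bundle with primitive first Chern class over $L^{r,qr}$, where $r>1$ is coprime to six. We replace these hypotheses by a necessary and sufficient condition.

\begin{thm}\label{bundles}
Let $L\in\cal L$ have fundamental group $\Z/r$, and let $\xi$ be a real vector bundle of rank one or two over $L$. Then $T(\xi)$ has infinitely many souls which belong to $\cal L$ if and only if
\begin{itemize}
\item[(i)] $r\geq3$ and $\xi$ is orientable of rank two with Euler class of infinite order, or
\item[(ii)] $r=4$ and $\xi$ is isomorphic to $\lambda$, $\lambda\oplus\R$ or $\lambda\oplus\lambda$.
\end{itemize}
If $r\leq2$, then all souls of $T(\xi)$, in $\cal L$ or not, fall into finitely many diffeomorphism types.
\end{thm}

For example, if $\gamma$ is the canonical line bundle over $\C P^1$, then $L(r,1)\times T(\gamma)$ has infinitely many souls exactly when $r\geq3$.

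\medskip
Consider the moduli space of complete nonnegatively curved metrics, with the topology of smooth convergence on compact sets. If there is a soul of codimension one or with nonzero normal Euler class, then metrics with non-diffeomorphic souls lie in different components of this space (\cite{KPT-05}, \cite[Section 1]{BKS-11}). Hence we obtain

\begin{cor}
The moduli spaces of $S^2\times X^{2m+2}$, $m\geq1$, and of $L(r,1)\times T(\gamma)$, $r\geq3$, have infinitely many components.
\end{cor}

The recent preprint \cite{Ot-26} shows in its Theorem 1.1 that $L^{a,b}$ has a metric of positive sectional curvature whenever $ab\neq0$. It deduces that certain 8-manifolds have infinitely many positively curved souls of codimension three. The next statement is the only one here that depends on this preprint.

\begin{cor}\label{positive}
Given \cite[Theorem 1.1]{Ot-26}, the souls in Theorem \ref{six} can be chosen to have positive sectional curvature.
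\end{cor}

\noindent The paper is organized as follows.

\medskip
\noindent\textit{Souls of codimension one and two.} In Section 2 we twist a lens space bundle over $S^2$ by the circle action on its fibre. A suitable power of this twist is realized by an element of a Wall group, so no homotopy classification of the manifolds is needed. As in \cite{Ot-11a}, the resulting manifolds are distinguished by $\rho$-invariants. As in \cite{BKS-15,Ot-11b}, we then do surgery on disc bundles, but the $\pi$-$\pi$ theorem no longer applies. The key point in codimension one is that our $\rho$-invariants are supported on the generators of $\Z/4$, so they disappear in the double cover. This is analogous to the non-uniqueness of desuspensions of free involutions on spheres \cite{BL-73}.

\medskip
\noindent\textit{Topological finiteness.} In Section 3 we prove the ``only if'' parts of Theorems \ref{range} and \ref{bundles}.

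\medskip
Our souls of codimension one are one-sided. The two-sided case is not settled here; see Question \ref{twosided}.

\section{Souls of codimension one and two}
For $m\geq1$ and $(a,b)\neq(0,0)$ let $M_m^{a,b}$ be the principal circle bundle over $\C P^m\times S^2$ with first Chern class $ax+by$. It has dimension $n=2m+3$, and $M_1^{a,b}=L^{a,b}$. Its universal cover is $M_m^{a/r,b/r}$, where $r=\gcd(a,b)$, and the deck group $\Z/r$ acts by rotating the fibres. The total space of $\lambda$ over $M_m^{4,0}$ is $S^2\times X^{2m+2}$.

\begin{lem}\label{metric}
Let $\xi$ be a sum of real and complex line bundles over $M=M_m^{a,b}$. Then $T(\xi)$ has a complete metric of nonnegative sectional curvature whose soul is the zero section. If $\xi$ is a real line bundle, one can arrange that $\sec\leq1$ and that the soul is homogeneous of diameter less than $9$.
\end{lem}
\begin{pf}
We have $M=(S^{2m+1}\times S^3)/H$, where $H=\{(z,w)\in T^2\mid z^aw^b=1\}$ acts through the two Hopf actions. The product of spheres is 2-connected, so every real or complex line bundle over $M$ is associated to a character of $H$. Thus $T(\xi)=(S^{2m+1}\times S^3\times V)/H$ for an orthogonal representation $V$. Give the spheres radius one. The quotient metric has $\sec\geq0$ by O'Neill's formula. The rays from a point of the zero section are the radial ones, and the supremum of their Busemann functions is the distance to the zero section. So the zero section is a soul.

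If $V=\R$, then $T(\xi)$ is locally isometric to $M\times\R$. The group $U(m+1)\times U(2)$ acts transitively on $M$, and $M$ has diameter at most $\sqrt2\pi$. The identity component of $H$ is generated by a unit Killing field whose covariant derivative has operator norm at most one. O'Neill's formula therefore gives $\sec\leq4$. Now multiply all lengths by two.
\end{pf}

Let $M$ be a closed oriented manifold of odd dimension with finite fundamental group $G$, and let $g\in G\setminus\{1\}$. If $\widetilde M$ bounds a $G$-manifold $W$, then $\rho(g,M)$ is the fixed point term of the $G$-signature theorem for $W$ minus $\sign(g,W)$ \cite[\S7]{AS-68}. It is invariant under topological $h$-cobordism \cite[\S14B]{W-99}. So is the number
\[R(M)=\max_{g\neq1}|\rho(g,M)|,\]
which does not depend on the orientation.

\begin{lem}\label{rho}
Let $g\neq1$ rotate the fibres of the universal cover by the angle $\theta\in(0,2\pi)$. Then
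\begin{equation}\label{rho5}
|\rho(g,L^{a,b})|=\frac{2|ab|}{r^2}\cdot\frac{|\cos(\theta/2)|}{\sin^3(\theta/2)},
\end{equation}
\begin{equation}\label{rhom}
|\rho(g,M_m^{4,4q})|=\begin{cases}2(m+1)|q|&\textrm{if }g\textrm{ has order }4,\\0&\textrm{if }g\textrm{ has order }2.\end{cases}
\end{equation}
\end{lem}
Up to normalization, (\ref{rho5}) is the formula of \cite{Ot-11a}.

\medskip
\begin{pf}
The universal cover bounds the disc bundle $\Delta$ with Euler class $e=(ax+by)/r$, and $g$ acts trivially on $H^*(\Delta)$. If $m$ is odd, the middle cohomology of $\Delta$ vanishes. If $m$ is even and $e=x+qy$, the intersection form is $\left(\begin{smallmatrix}q&1\\1&0\end{smallmatrix}\right)$. In both cases $\sign(g,\Delta)=0$, and therefore
\[\pm\rho(g)=\big\langle\coth(e+i\theta/2)\,(x\coth x)^{m+1},[\C P^m\times S^2]\big\rangle.\]
For $m=1$ this equals $(ab/r^2)\coth''(i\theta/2)$, which gives (\ref{rho5}). For $e=x+qy$ it equals
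\[q\,\mathrm{Res}_{x=0}\,(\coth x)^{m+1}\,d\coth(x+i\theta/2).\]
Substitute $t=\tanh x$. The residue becomes $m+1$ times the coefficient of $t^{m+1}$ in $\coth(x+i\theta/2)$. This function is $t$ for $\theta=\pi$, and it is $\pm i+2/(t\pm i)$ for $\theta=\pm\pi/2$. This gives (\ref{rhom}).
\end{pf}

We use the following facts about a finite group $G$; see \cite[\S\S13A, 14B]{W-99} and \cite{W-76}.
\begin{itemize}
\item[(L1)] For every orientation character $w$ the group $L^s_j(G,w)$ is finitely generated. It is finite if $j$ is odd.
\item[(L2)] For trivial $w$ and even $j$, the multisignature $\Theta\mapsto\sign(\cdot,\Theta)$ on $L_j^s(G)$ has finite kernel. Its values are purely imaginary virtual characters if $j\equiv2\bmod4$. If $j\equiv0\bmod4$, it induces a natural isomorphism $L_j^s(G)\otimes\Q\cong RO(G)\otimes\Q$.
\item[(L3)] If $M'\to M$ is obtained from $id_M$ by the action of $\Theta\in L^s_{n+1}(G)$, then $\rho(g,M')-\rho(g,M)=\pm\sign(g,\Theta)$ for $g\neq1$.
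\end{itemize}

\begin{prop}\label{twist}
Let $M=M_m^{a,b}$ with $a\geq1$, and put $n=2m+3$ and $G=\pi_1(M)$. There are an integer $c>0$ and an element $\Theta\in L^s_{n+1}(G)$ with $\sign(1,\Theta)=0$ and the following property. For every $j\geq0$, the element $(j\Theta)\cdot[id_M]$ of the smooth simple structure set of $M$ is represented by a simple homotopy equivalence
\[f_j:M_m^{a,b+jc}\longrightarrow M.\]
\end{prop}
\begin{pf}
Let $F=S^{2m+1}/(\Z/a)$ be the principal circle bundle over $\C P^m$ with first Chern class $ax$. For $l\in\Z$ define a diffeomorphism of $F\times S^1$ by $t_l(p,z)=(z^l\cdot p,z)$. Splitting $S^2$ into two discs gives
\[M_m^{a,l}=(F\times D^2)\cup_{t_l}(F\times D^2).\]

By obstruction theory, $\pi_1(\mathrm{Map}(F,F),id)$ has a finite filtration by subquotients of the groups $H^p(F;\pi_{p+1}(F))$. The coefficients are finite unless $p=2m$, and $H^{2m}(F;\Z)$ is finite. Hence this fundamental group is finite. So for some $c>0$ the loop $z\mapsto(p\mapsto z^c\cdot p)$ extends to a map $h:D^2\to\mathrm{Map}(F,F)$. The self-map $\Phi(p,z)=(h_z(p),z)$ of $F\times D^2$ is homotopic to the identity, so it is a simple homotopy equivalence. On the boundary it is the diffeomorphism $t_c$. It therefore defines an element $[\Phi]$ of the smooth simple structure set $S_\partial$ of $F\times D^2$ relative to the boundary.

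Stacking in one coordinate of $D^2=I\times I$ makes $S_\partial$ a group, and the surgery sequence
\[L^s_{n+1}(\Z/a)\stackrel{\omega}{\longrightarrow}S_\partial\longrightarrow[(F\times D^2)/\partial,\mathrm{G/O}]\]
is an exact sequence of groups \cite[\S10]{W-99}. Stacking concatenates the boundary loops. So $j[\Phi]$ is represented by a self-map $\Phi_j$ of $F\times D^2$ with boundary value $t_{jc}$.

The group on the right is finite, because $H^{4i}(F\times D^2,\partial;\Q)=H^{4i-2}(F;\Q)=0$ for all $i$. After replacing $[\Phi]$ and $c$ by a positive multiple, we thus have $[\Phi]=\omega(\Theta_0)$ for some $\Theta_0$. Let $\Theta$ be the image of $\Theta_0$ in $L^s_{n+1}(G)$. Since $t_b\circ t_{jc}=t_{b+jc}$, the map $\Phi_j$ on the first half and the identity on the second half define a map $f_j:M_m^{a,b+jc}\to M$. Extension by the identity commutes with the actions of the Wall groups, so $[f_j]=(j\Theta)\cdot[id_M]$.

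It remains to arrange that the number $\sigma(\Theta_0):=\sign(1,\Theta)$ vanishes. This is automatic if $n+1\equiv2\bmod4$. Otherwise let $\epsilon\in L^s_{n+1}(\Z/a)$ be induced from the $E_8$-form, so that $\sigma(\epsilon)>0$. It acts by connected sum with a homotopy sphere, so $\omega(\epsilon)$ has finite order $d$. Replace $\Theta_0$ by $d(\sigma(\epsilon)\Theta_0-\sigma(\Theta_0)\epsilon)$, and multiply $[\Phi]$ and $c$ by $d\sigma(\epsilon)$.
\end{pf}

\begin{prop}\label{total}
In the situation of Proposition \ref{twist}, let $\xi$ be a vector bundle over $M$. Assume that
\begin{itemize}
\item[(i)] $m=1$ and $\xi$ is orientable of rank two with Euler class of infinite order, or
\item[(ii)] $G=\Z/4$, $\xi=\lambda$, and either $m=1$ or $(a,b)=(4,0)$.
\end{itemize}
Then there is an integer $d>0$ such that $T(f_{jd}^*\xi)$ is diffeomorphic to $T(\xi)$ for all $j\geq0$.
\end{prop}
\begin{pf}
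Let $k$ be the rank of $\xi$, let $D(\xi)$ and $S(\xi)$ be its disc and sphere bundles, and put $\Gamma=\pi_1(S(\xi))$. Pulling normal maps back to the disc bundle defines the transfer homomorphism \cite[\S11]{W-99}
\[\xi^!:L^s_{n+1}(G)\longrightarrow L^s_{n+k+1}(\Gamma\to G),\]
where the target carries the orientation character of $D(\xi)$.

Suppose that $\xi^!(\Theta)$ has finite order $d$. Take a normal cobordism from $id_M$ to $f_{jd}$ with obstruction $jd\Theta$ and pull it back to $D(\xi)\times I$. Its surgery obstruction relative to the two ends is $jd\,\xi^!(\Theta)=0$. Surgery turns it into an $s$-cobordism of manifolds with boundary between $D(\xi)$ and $D(f_{jd}^*\xi)$. As $\dim S(\xi)\geq5$, these disc bundles are diffeomorphic, and so are their interiors. It therefore suffices to show that $\xi^!(\Theta)$ has finite order.

(i) Since $G$ is finite, the Euler class is nonzero on $\pi_2(M)$. The homotopy sequence of $S(\xi)$ shows that $\Gamma$ is finite and maps onto $G$. Consider the exact sequence
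\[L_8^s(\Gamma)\longrightarrow L_8^s(G)\longrightarrow L_8^s(\Gamma\to G)\longrightarrow L_7^s(\Gamma).\]
By (L2) the first map is rationally the map $V\mapsto\R[G]\otimes_{\R[\Gamma]}V$ on real representations. This map is onto, since inflation is a right inverse. By (L1) the relative group is finite.

(ii) Here $S(\lambda)$ is the double cover of $M$, and $D(\lambda)$ has the nontrivial orientation character $w$. In the exact sequence
\[L^s_{n+2}(\Z/4,w)\longrightarrow L^s_{n+2}(\Z/2\to\Z/4,w)\stackrel{\partial}{\longrightarrow}L^s_{n+1}(\Z/2)\]
the first group is finite, because $n+2$ is odd. The element $\partial\lambda^!(\Theta)$ is the restriction of $\Theta$ to $\Z/2$. Its multisignature consists of $\sign(1,\Theta)=0$ and $\sign(g,\Theta)$, where $g\in G$ has order two. Both $M$ and $M_m^{a,b+c}$ have fundamental group $\Z/4$, and by Lemma \ref{rho} both have $\rho(g)=0$. So $\sign(g,\Theta)=0$ by (L3). By (L2) the element $\partial\lambda^!(\Theta)$ has finite order, and hence so does $\lambda^!(\Theta)$.
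\end{pf}

\begin{pf}[Proof of Theorem \ref{six} and of the existence part of Theorem \ref{range}]
Apply Proposition \ref{total}(ii) to $M_m^{4,0}$. We get an integer $q>0$ such that, for every $j\geq1$, the total space of $\lambda$ over $S_j=M_m^{4,4jq}$ is diffeomorphic to $S^2\times X^{2m+2}$. By Lemma \ref{metric}, each $S_j$ is the soul of a metric on this manifold with the stated bounds. By (\ref{rhom}) we have $R(S_j)=2(m+1)jq$, so the $S_j$ are pairwise not even topologically $h$-cobordant. This settles the case where $k=1$ and $n$ is odd.

For even $n$ take the product with a circle of diameter one. A homeomorphism $S^1\times S_i\to S^1\times S_j$ preserves the torsion subgroup of the fundamental group. So it lifts to a homeomorphism $\R\times S_i\to\R\times S_j$. Then $S_i$ and $S_j$ are topologically $h$-cobordant, and $i=j$. Finally, the product with $\R^{k-1}$ has the same soul.
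\end{pf}

\begin{pf}[Proof of Corollary \ref{positive}]
For $m=1$ we have $S_j=L^{4,4jq}$ with $jq\neq0$, so $S_j$ has a positively curved metric. Give the total space of $\lambda$ the metric which is locally the product of this metric with $\R$.
\end{pf}

\begin{pf}[Proof of the ``if'' part of Theorem \ref{bundles}]
Write $L=L^{a,b}$. Interchanging or reflecting the factors of $S^2\times S^2$, we may assume $a\geq1$. Suppose that $\xi$ is as in (i), or that $r=4$ and $\xi=\lambda$. By Proposition \ref{total} and Lemma \ref{metric}, all the manifolds $L^{a,b+jdc}$ are souls of $T(\xi)$. Since $r\geq3$, formula (\ref{rho5}) shows that $R(L^{a,b+jdc})\to\infty$ as $j\to\infty$.

The manifolds $T(\lambda\oplus\R)$ and $T(\lambda\oplus\lambda)$ are the total spaces of the trivial and of the unique nontrivial real line bundle over $T(\lambda)$. So their diffeomorphism types depend only on that of $T(\lambda)$, and Lemma \ref{metric} applies again.
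\end{pf}

\section{Topological finiteness}
We first show that a flat complex line bundle retains the $\rho$-invariant, up to a bounded error, at all elements whose holonomy is not $-1$. For a character $\chi$ we write $\C_\chi$ for the corresponding representation.

\begin{lem}\label{flat}
Let $L\in\cal L$, let $G=\pi_1(L)$, and let $\chi:G\to S^1$ be a character. Suppose that some $g\in G$ satisfies $g^2\neq1$ and $\chi(g)\neq-1$. Then there are only finitely many pairs $(a',b')$ for which $N=(\widetilde L\times\C_\chi)/G$ is diffeomorphic to the total space of a vector bundle over $L^{a',b'}$.
\end{lem}
\begin{pf}
Let $N=T(\xi')$ for a bundle $\xi'$ over $L'=L^{a',b'}$. We write $O(1)$ for quantities which are bounded independently of $L'$ and $\xi'$. We shall prove that
\begin{equation}\label{bound}
\rho(g,L')=O(1).
\end{equation}
Since $g^2\neq1$, formula (\ref{rho5}) then bounds $|a'b'|$. Together with $\gcd(a',b')=|G|$ this leaves finitely many pairs.

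The bundle $\xi'$ is orientable of rank two. The map $H_c^2(N;\Q)\to H^2(N;\Q)$ vanishes, so the Euler class of $\xi'$ is torsion. Thus $\xi'$ is also given by a character $\chi'$ of $G$. Choose a disc bundle $D'$ of $\xi'$ which contains $L$ in its interior, and a disc bundle $D$ over $L$ which contains $D'$ in its interior. Comparison with smaller and larger disc bundles shows that the region $H$ between $\partial D'$ and $\partial D$ is an invertible cobordism, hence an $h$-cobordism. In $\widetilde N$ we obtain a $G$-equivariant embedding $\widetilde L'\times D^2\subset\widetilde L\times D^2$. The complementary region $\widetilde H$ is a free $G$-manifold.

Let $\Delta$ and $\Delta'$ be the disc bundles over $S^2\times S^2$ which are bounded by $\widetilde L$ and $\widetilde L'$. Glue $\Delta'\times D^2$ to $\Delta\times D^2$ along the embedding above. This gives a compact oriented 8-dimensional $G$-manifold $U$ with boundary
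\[Z=(\Delta\times S^1)\cup\widetilde H\cup(\Delta'\times S^1).\]
The group $H^1(Z;\Z)\cong\Z$ restricts isomorphically to each of the three pieces. After conjugating $\chi'$ if necessary, there is a closed 1-form $\alpha$ on $Z$ which equals the angular form of $S^1$ on both outer pieces. By averaging we make $\alpha$ invariant under $G$. Integrating $\alpha$ gives a map $u:Z\to S^1$ which, up to a rotation, is the projection on each outer piece. The quotient $u(gz)/u(z)$ is constant, so it equals both $\chi(g)$ and $\chi'(g)$.

Let $\widehat Z$ be the infinite cyclic cover of $Z$. Mayer--Vietoris sequences show that the Betti numbers of $U$, $Z$ and $\widehat Z$ are $O(1)$. They also show that for $0<t<1$ the cohomology of $Z$ with coefficients in the flat line bundle with connection $d+it\alpha$ vanishes.

\medskip
\noindent\textit{Case 1: $\chi(g)=1$.} A regular fibre $Y$ of $u$ is a closed oriented 6-manifold invariant under $g$. It contains $\Delta$ and $\Delta'$, and $g$ has no fixed points outside them. The $G$-signature theorem gives
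\[\sign(g,Y)=\pm\rho(g,L)\pm\rho(g,L').\]
We bound the left side by an argument of Novikov \cite{N-66}. A lift of $Y$ cuts $\widehat Z$ into two halves $Z_\pm$. Let $A_\pm\subset H^3(Y;\C)$ be the image of $H^3(Z_\pm;\C)$. Then $A=A_+\cap A_-$ is the image of $H^3(\widehat Z;\C)$. By duality, $A_\pm^\perp$ is the image of $H_c^3(Z_\pm;\C)$, so it lies in $A_\pm$ and is isotropic. Hence $A^\perp=A_+^\perp+A_-^\perp$ has signature zero, and the signature of $H^3(Y;\C)$ equals that of $A$. This holds in each eigenspace of $g$. So $|\sign(g,Y)|\leq\dim A=O(1)$, and (\ref{bound}) follows.

\medskip
\noindent\textit{Case 2: $\chi(g)=e^{i\varphi}\neq\pm1$.} Now $g$ has no fixed points on $Z$. Its fixed set in $U$ consists of the zero sections of $\Delta$ and $\Delta'$, and their normal bundles have acquired a summand $\C_\chi$. Fix a $G$-invariant metric on $Z$. Let $B_t$ be the odd signature operator twisted by $d+it\alpha$, and let $\eta_g(t)$ be its equivariant eta invariant. The equivariant Atiyah--Patodi--Singer theorem \cite{D-78} gives
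\begin{equation}\label{aps}
\sign(g,U)=\coth(i\varphi/2)\big(\pm\rho(g,L)\pm\rho(g,L')\big)-\eta_g(0).
\end{equation}
For $0<t<1$ the operator $B_t$ is invertible. As $g$ has no fixed points, the same theorem applied to cylinders over $Z$ shows that $\eta_g(t)$ is constant on $(0,1)$. At each endpoint it jumps by at most the dimension of the kernel, which is $O(1)$. Thus $\eta_g(1)-\eta_g(0)=O(1)$.

On the other hand, $B_1=u^{-1}B_0u$ and $g^*u=\chi(g)u$. Hence $\eta_g(1)=\chi(g)^{-1}\eta_g(0)$. Since $\chi(g)\neq1$, we get $\eta_g(0)=O(1)$. Since $\chi(g)\neq-1$, we have $\coth(i\varphi/2)\neq0$, and (\ref{aps}) implies (\ref{bound}).
\end{pf}

\begin{pf}[End of the proof of Theorem \ref{bundles}]
Put $G=\Z/r$. First let $r\leq2$. Then $\Wh(G)=0$, and $L_6^s(G)$ is finite by (L2). The set $[L,\mathrm{G/O}]$ is finite because $H^4(L;\Q)=0$. By the surgery sequence, only finitely many closed smooth manifolds are homotopy equivalent to $L$. Every soul of $T(\xi)$ is one of them.

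Now let $r\geq3$, and assume that neither (i) nor (ii) holds.

Suppose that $\xi$ is orientable of rank two. Its Euler class is torsion, so $\xi$ is given by a character $\chi$. Let $g$ generate $G$. If $\chi(g)\neq-1$, Lemma \ref{flat} applies to $g$. Otherwise $\xi=\lambda\oplus\lambda$, so $r\geq6$, and the lemma applies to $g^2$.

Suppose that $\xi$ is non-orientable of rank two, and put $w=w_1(\xi)$. We have $H^2(G;\Z^w)=0$, and $G$ acts trivially on $H^2(\widetilde L;\Z)\cong\Z$. So $H^2(L;\Z^w)=0$ by the spectral sequence of the covering. Hence $\xi$ has a nowhere vanishing section, and $\xi=\lambda\oplus\R$.

A soul of $T(\xi)$ is also a soul of $T(\xi)\times\R$. It therefore remains to treat the bundles $\R^2$ and $\lambda\oplus\R$, the latter for even $r\geq6$. For $\R^2$ apply Lemma \ref{flat} with $\chi=1$. For $\lambda\oplus\R$ pass to the double cover. There the bundle is trivial, the fundamental group has order $r/2\geq3$, and a soul $L^{a',b'}$ lifts to $L^{a'/2,b'/2}$. So the lemma applies again.
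\end{pf}

We turn to souls of dimension at most four. For orientable manifolds the next lemma follows from the work of Hambleton and Kreck \cite{HK-88}. Souls need not be orientable, so we give a proof which covers both cases.

\begin{lem}\label{four}
Let $M$ be a closed connected smooth 4-manifold with finite fundamental group $G$. The closed smooth manifolds homotopy equivalent to $M$ fall into finitely many homeomorphism types.
\end{lem}
\begin{pf}
Let $w$ be the orientation character. For finite groups, the topological surgery sequence and $s$-cobordism theorem hold in dimension four \cite[7.1A, 11.3A]{FQ-90}. The group $L_5^s(G,w)$ is finite. Only finitely many elements of $[M,\mathrm{G/TOP}]$ have vanishing surgery obstruction: this set is finite if $w$ is nontrivial, and otherwise the signature detects $H^4(M;\Z)$. So each simple homotopy type contains finitely many homeomorphism types. We must show that only finitely many simple homotopy types occur.

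Give $\Z G$ the involution $\bar g=w(g)g^{-1}$. By duality, the torsion of a homotopy equivalence $M'\to M$ of closed 4-manifolds lies in the finitely generated group
\[\Wh^-=\{\tau\in\Wh(G)\mid\bar\tau=-\tau\}.\]
The torsions of self-equivalences of $M$ which induce the identity on $G$ form a subgroup $J\subset\Wh^-$. Two manifolds whose torsions agree modulo $J$ are simple homotopy equivalent. So it suffices to show that every $\tau\in\Wh^-$ has a positive multiple in $J$.

The kernel $SK_1(\Z G)$ of $K_1(\Z G)\to K_1(\Q G)$ is finite, and the reduced norm embeds the quotient into the unit group of the maximal order of the centre of $\Q G$ \cite[Chapter 2]{O-88}. The central units of $\Z G$ have finite index in this unit group, and the reduced norm raises each of their components to a positive power. Hence $l\tau=[z]$ for some $l>0$ and some central unit $z\in\Z G$. Put $v=z\bar z^{-1}$. Then $v\bar v=1$ and $[v]=2l\tau$. Multiplication by $v$ is a $G$-linear isometry of the intersection form on $A=H_2(\widetilde M;\Z)$.

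Let $p:M\to P$ be the second Postnikov stage. Its $k$-invariant lies in the finite group $H^3(G;A)$. So some positive power of $v$ is induced by a self-equivalence $\phi$ of $P$ which is the identity on $G$. The transfer embeds $H_4(P;\Q^w)$ into $H_4(K(A,2);\Q)$, and it sends $p_*[M]$ to the dual of the intersection form. Thus $\phi$ fixes $p_*[M]\in H_4(P;\Z^w)$ modulo torsion. The torsion subgroup is finite, so a positive power of $\phi$ fixes $p_*[M]$.

By \cite[Theorem 3.1]{BB-08}, every self-equivalence of $P$ which preserves $w$ and $p_*[M]$ is induced by a self-equivalence of $M$ of degree one. We obtain such a self-equivalence $h$ which is the identity on $G$ and acts on $A$ as $v^s$, for some even $s>0$. Since $s$ is even, $v^s$ acts as the identity on $H_0(\widetilde M)$ and $H_4(\widetilde M)$, just as $h$ does.

Because $G$ acts freely and $\widetilde M$ has no homology in odd degrees, $H_*(\widetilde M;\Q)$ is a free $\Q G$-module of rank $\chi(M)>0$. The image of $\tau(h)$ in $K_1(\Q G)/\pm G$ is the alternating sum of the maps induced on rational homology. It therefore equals the image of $s\chi(M)[v]=2ls\chi(M)\tau$. As $SK_1(\Z G)$ is finite, a positive multiple of $\tau$ lies in $J$.
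\end{pf}

\begin{pf}[End of the proof of Theorem \ref{range}]
The souls of a connected manifold are closed, nonnegatively curved and homotopy equivalent to each other. Suppose that their dimension is $n\leq4$, and let $\Gamma$ be their fundamental group. If $n=4$ and $\Gamma$ is finite, Lemma \ref{four} applies. Assume that we are not in this case, and let $S$ be a soul.

By \cite{CG-72}, the universal cover of $S$ is isometric to $K\times\R^l$, where $K$ is compact and simply connected. The group $\Gamma$ acts diagonally, and it acts on $\R^l$ as a crystallographic group, with finite kernel. This kernel is the maximal finite normal subgroup of $\Gamma$. By Bieberbach's theorem, $\Gamma$ determines $l$ and the action on $\R^l$ up to affine conjugacy. If $K$ is a point, this determines $S$.

Otherwise $d=\dim K$ is $2$ or $3$. The Ricci flow \cite{H-86,H-88} gives a round metric on $K$ which is invariant under $\Gamma$. So $S$ is diffeomorphic to $(S^d\times\R^l)/\Gamma$ for some $\beta\in\mathrm{Hom}(\Gamma,O(d+1))$. This real algebraic set has finitely many components, and any two points of one component are joined by a smooth path. Along such a path the conjugacy class of $\beta(\gamma)$ is constant for every $\gamma\in\Gamma$ of finite order. Only these elements have fixed points in $\R^l$, so the action on $S^d\times\R^l$ stays free. By Ehresmann's theorem the quotients along the path are diffeomorphic. Hence there are finitely many possibilities for $S$.
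\end{pf}

Two questions remain. Theorem \ref{bundles} shows that the family $\cal L$ gives no answer to the first, and Theorem \ref{range} shows that an example for the second would involve infinitely many smooth structures on one 4-manifold.

\begin{quest}\label{twosided}
Is there a closed manifold $M$ such that $M\times\R$ has infinitely many souls?
\end{quest}

\begin{quest}
Can an open manifold have infinitely many pairwise non-diffeomorphic souls of dimension four?
\end{quest}

\begin{thebibliography}{BKS-15}
\bibitem[AS-68]{AS-68} M.F. Atiyah, I.M. Singer, \textit{The index of elliptic operators: III}, Ann. of Math. 87, 546--604, 1968.
\bibitem[B-03]{B-03} I. Belegradek, \textit{Vector bundles with infinitely many souls}, Proc. Amer. Math. Soc. 131, 2217--2221, 2003.
\bibitem[BB-08]{BB-08} H.J. Baues, B. Bleile, \textit{Poincar\'e duality complexes in dimension four}, Algebr. Geom. Topol. 8, 2355--2389, 2008.
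\bibitem[BKS-11]{BKS-11} I. Belegradek, S. Kwasik, R. Schultz, \textit{Moduli spaces of nonnegative sectional curvature and non-unique souls}, J. Differential Geom. 89, 49--85, 2011.
\bibitem[BKS-15]{BKS-15} I. Belegradek, S. Kwasik, R. Schultz, \textit{Codimension two souls and cancellation phenomena}, Adv. Math. 275, 1--46, 2015.
\bibitem[BL-73]{BL-73} W. Browder, G.R. Livesay, \textit{Fixed point free involutions on homotopy spheres}, T\^ohoku Math. J. 25, 69--87, 1973.
\bibitem[CG-72]{CG-72} J. Cheeger, D. Gromoll, \textit{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. 96, 413--443, 1972.
\bibitem[D-78]{D-78} H. Donnelly, \textit{Eta invariants for $G$-spaces}, Indiana Univ. Math. J. 27, 889--918, 1978.
\bibitem[FQ-90]{FQ-90} M. Freedman, F. Quinn, \textit{Topology of 4-manifolds}, Princeton University Press, 1990.
\bibitem[H-86]{H-86} R. Hamilton, \textit{Four-manifolds with positive curvature operator}, J. Differential Geom. 24, 153--179, 1986.
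\bibitem[H-88]{H-88} R. Hamilton, \textit{The Ricci flow on surfaces}, Contemp. Math. 71, 237--262, 1988.
\bibitem[HK-88]{HK-88} I. Hambleton, M. Kreck, \textit{On the classification of topological 4-manifolds with finite fundamental group}, Math. Ann. 280, 85--104, 1988.
\bibitem[KPT-05]{KPT-05} V. Kapovitch, A. Petrunin, W. Tuschmann, \textit{Nonnegative pinching, moduli spaces and bundles with infinitely many souls}, J. Differential Geom. 71, 365--383, 2005.
\bibitem[M-61]{M-61} J. Milnor, \textit{Two complexes which are homeomorphic but combinatorially distinct}, Ann. of Math. 74, 575--590, 1961.
\bibitem[N-66]{N-66} S.P. Novikov, \textit{On manifolds with free abelian fundamental group and their application}, Izv. Akad. Nauk SSSR Ser. Mat. 30, 207--246, 1966.
\bibitem[O-88]{O-88} R. Oliver, \textit{Whitehead groups of finite groups}, Cambridge University Press, 1988.
\bibitem[Ot-11a]{Ot-11a} S. Ottenburger, \textit{Simply and tangentially homotopy equivalent but non-homeomorphic homogeneous manifolds}, arXiv:1102.5708, 2011.
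\bibitem[Ot-11b]{Ot-11b} S. Ottenburger, \textit{A classification of 5-dimensional manifolds, souls of codimension two and non-diffeomorphic pairs}, arXiv:1103.0099, 2011.
\bibitem[Ot-26]{Ot-26} S.S. Ottenburger, \textit{Geometric deformations and topology in positive sectional curvature}, arXiv:2612.13073, 2026.
\bibitem[W-76]{W-76} C.T.C. Wall, \textit{Classification of hermitian forms. VI. Group rings}, Ann. of Math. 103, 1--80, 1976.
\bibitem[W-99]{W-99} C.T.C. Wall, \textit{Surgery on compact manifolds}, 2nd edition, Mathematical Surveys and Monographs 69, 1999.
\end{thebibliography}
\end{document}
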